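\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\be}{\mathbf{e}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Sign-changing solutions in every dimension]{Sign-changing solutions for critical Hamiltonian systems\\ in every dimension}
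\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lane--Emden system
$$-\Delta u=|v|^{p-1}v,\qquad -\Delta v=|u|^{q-1}u\qquad\text{in }\R^N$$
has a sign-changing solution of finite energy for every $N\ge3$ and every $(p,q)$ on the critical hyperbola. It has a sequence of such solutions with unbounded energy, except possibly when $N=3$ and $\min\{p,q\}<3$. In dimension three and for $p\ne q$, the sequence is of a new type: a ring of positive bubbles is balanced by negative bubbles on its axis.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns sign-changing solutions of the Hamiltonian system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=|v|^{p-1}v\quad\text{in }\R^N,\\
-\Delta v=|u|^{q-1}u\quad\text{in }\R^N,\\
(u,v)\in\dot W^{2,\frac{p+1}p}(\R^N)\times\dot W^{2,\frac{q+1}q}(\R^N),
\end{cases}
\end{equation}
where $N\ge3$ and the exponents lie on the critical hyperbola
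\begin{equation}\label{cri}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N,\qquad \frac2{N-2}<p\le q.
\end{equation}
The ordering of $p$ and $q$ is only a normalization. The energy of the system is
\[
I(u,v):=\int_{\R^N}\nabla u\cdot\nabla v-\frac1{p+1}\int_{\R^N}|v|^{p+1}-\frac1{q+1}\int_{\R^N}|u|^{q+1}.
\]

Positive solutions are well understood. Lions \cite{Li} obtained a ground state $(U,V)$. It is unique up to translation and dilation \cite{CLO,HV,Wa} and non-degenerate \cite{FKP}. Its rescalings $(U_{x,\ep},V_{x,\ep})$, with center $x$ and scale $\ep$, are called bubbles, and we write $A:=I(U,V)$. Recent preprints prove the Lane--Emden conjecture below the hyperbola \cite{OAI} and classify the positive solutions on it without an energy assumption \cite{GHPY}.

Much less is known about sign-changing solutions. When $p=q$ the system reduces to the Yamabe equation. Ding \cite{Di} found solutions of that equation with unbounded energy, and del Pino, Musso, Pacard \& Pistoia \cite{DMPP} constructed others by surrounding one bubble with a crown of negative ones. Both arguments use conformal invariance, which \eqref{sys} lacks unless $p=q$ or $p=1$.

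For general exponents, Clapp \& Salda\~na \cite{CS} obtained $\lfloor N/4\rfloor$ sign-changing solutions. They left two questions open.
\begin{itemize}
\item[(Q1)] Does \eqref{sys} have a sign-changing solution when $N=3$?
\item[(Q2)] Does it have infinitely many in every dimension?
\end{itemize}
Guo, Kim, Pistoia \& Yan \cite{GKPY} answered (Q2) for $N\ge6$ and $p>\frac N{N-2}$ by constructing crowns for the system. They also treated $N=5$ with $\frac{35}{18}\le p<\frac73$, outlined the case $N\ge7$ with $1<p<\frac N{N-2}$, and mentioned without proof an extension to $N=3,4$ for $p$ near $\frac{N+2}{N-2}$. We know of no proof in the literature that a sign-changing solution exists for $N=3$ and any $p\neq q$.

\medskip
Our main result answers (Q1) completely, and (Q2) apart from one interval of exponents in dimension three.

\begin{theorem}\label{main}
Let $N\ge3$ and let $(p,q)$ satisfy \eqref{cri}.
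\begin{itemize}
\item[(i)] System \eqref{sys} has a solution whose two components change sign.
\item[(ii)] If $N\ge4$, or if $N=3$ and $p\ge3$, it has a sequence of such solutions with $I(u_k,v_k)\to+\infty$.
\end{itemize}
\end{theorem}

Solutions of different energy cannot be mapped to each other by isometries and dilations. Exponents $p\le1$ are allowed. For $N=3$ and $2<p<3$ we obtain one solution only, and (Q2) remains open there.

In dimension three, part (ii) comes from the following construction.

\begin{theorem}\label{link}
Let $N=3$ and $3\le p<5$. For every large integer $k$, system \eqref{sys}--\eqref{cri} has a sign-changing solution
\begin{equation}\label{form}
(u_k,v_k)\approx\sum_{j=1}^k(U_{x_j,\ep},V_{x_j,\ep})-\sum_{j=k+1}^{k+m_k}(U_{x_j,\ep_j},V_{x_j,\ep_j}).
\end{equation}
Here $x_j=(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0)$ for $j\le k$, and the other centers lie on the vertical axis. As $k\to\infty$, we have $m_k\to\infty$ and $I(u_k,v_k)=(1+o(1))(k+m_k)A$. The total interaction \eqref{Q} of the bubbles tends to zero, and so does the error in \eqref{form}, measured in the norm \eqref{norm}.
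\end{theorem}

Let us explain the difficulties and the ideas. For $N\ge4$ one can prevent concentration by imposing a sign-changing symmetry whose orbits are either infinite or single points. This is the method of \cite{Cl,CS}. Infinite families of such symmetries were used for $p$-Laplace equations in \cite{CV,Ch}. We use a family of this kind and show that it forces the energy to diverge, which takes only a short argument. In $\R^3$ no such symmetry exists \cite{CS}, and almost all of the paper is devoted to that case.

Theorem \ref{link} exploits the inequality $p\ne q$. Put $\beta=\frac3{p+1}$ and $\ga=\frac3{q+1}$, so that $\ga<\frac12<\beta$, and suppose for simplicity that $p>3$. From far away, a bubble of scale $\ep$ looks like a point charge of size $\ep^\beta$ for $u$ and of size $\ep^\ga$ for $v$. Two bubbles interact by pairing the $u$-charge of one with the $v$-charge of the other. A cloud of very many tiny negative bubbles can therefore carry a substantial $v$-charge and almost no $u$-charge. It repels the positive ring while hardly attracting itself, and this lifts the energy above the sum of the energies of the bubbles. Once the charges have a definite size, the term $-\int|v|^{p+1}$ brings the energy back below that sum. We find the solution near the supremum between these two regimes.

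The number, positions and scales of the axial bubbles are not prescribed. We therefore need a Ljapunov--Schmidt reduction for arbitrary configurations, with constants independent of the number of bubbles. We obtain one in the sum of a weighted $L^\infty$ space and a Lebesgue space, assuming only that the total interaction is small.

The use of $k$ as a parameter is due to Wei \& Yan \cite{WY}. Maximization over the positions of arbitrarily many bumps comes from work on subcritical equations \cite{LNW,CPS,AW}. A circle and its axis are the stereographic image of two linked great circles. Medina, Musso \& Wei \cite{MMW} placed bubbles on two such circles for the Yamabe equation in dimension $N\ge4$, but there both circles carry the same sign and are balanced by a central bubble.

For $2<p<3$ the $u$-charge of a bubble is infinite and this mechanism disappears. We then argue by contradiction, applying the barycenter method of Bahri \& Coron \cite{BC} to a closed curve that is linked with its image under a half-turn.

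\medskip\noindent\textbf{Organization of the paper.}
Section \ref{sec:pre} recalls the facts we need on bubbles and on compactness. Sections \ref{sec:en}--\ref{sec:ex} prove Theorem \ref{link}: they contain the energy estimates, the linear theory, the reduction and the maximization. Section \ref{sec:low} treats $N=3$ with $2<p<3$. Section \ref{sec:high} treats $N\ge4$ and completes the proof of Theorem \ref{main}. Two technical proofs are in Appendix \ref{app}.

\medskip\noindent\textbf{Notation.}
Unless otherwise indicated, $C,c>0$ depend only on $N$ and $p$, and $a\simeq b$ means $ca\le b\le Ca$. Integrals without a domain are over $\R^N$, and $\|\cdot\|_r$ is the norm of $L^r=L^r(\R^N)$. We set
\[
\psi_r(t):=|t|^{r-1}t,\qquad p_*:=\tfrac{p+1}p,\qquad q_*:=\tfrac{q+1}q,\qquad \beta:=\tfrac N{p+1},\qquad\ga:=\tfrac N{q+1}.
\]

\section{Preliminaries}\label{sec:pre}
Let $K=(-\Delta)^{-1}$ be the Newtonian potential. By the Hardy--Littlewood--Sobolev inequality, the maps $K:L^{q_*}\to L^{p+1}$ and $K:L^{p_*}\to L^{q+1}$ are bounded. They are adjoint to each other, and they send weakly convergent sequences to sequences converging in $L^1_\loc$. System \eqref{sys} is equivalent to
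\[
u=K\psi_p(v),\qquad v=K\psi_q(u),\qquad(u,v)\in L^{q+1}\times L^{p+1}.
\]
For a solution, $I(u,v)=\frac2N\int|u|^{q+1}$, and one component changes sign if and only if the other does. The bubbles are
\[
(U_{x,\ep},V_{x,\ep})(y):=\Big(\ep^{-\ga}U\big(\tfrac{y-x}\ep\big),\ \ep^{-\beta}V\big(\tfrac{y-x}\ep\big)\Big).
\]

\begin{lemma}[Chen, Li and Ou \cite{CLO}; Hulshof and van der Vorst \cite{HV}]\label{HV}
Let $N=3$. Every positive solution of \eqref{sys} is a bubble. The functions $U$ and $V$ are radial and decreasing. As $r\to\infty$, $rV(r)$ has a finite positive limit, and so does
\[
rU(r)\ \text{ if }p>3,\qquad \frac{rU(r)}{\log r}\ \text{ if }p=3,\qquad r^{p-2}U(r)\ \text{ if }p<3.
\]
\end{lemma}

\begin{lemma}[Frank, Kim and Pistoia \cite{FKP}]\label{FKP}
The solutions in $\dot W^{2,p_*}\times\dot W^{2,q_*}$ of
\[
-\Delta Y=pV^{p-1}Z,\qquad-\Delta Z=qU^{q-1}Y
\]
are spanned by the derivatives $(Y_l,Z_l)$ of $(U_{x,\ep},V_{x,\ep})$ at $(x,\ep)=(0,1)$ with respect to $\ep$ (for $l=0$) and to the coordinates of $x$ (for $1\le l\le N$).
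\end{lemma}

For $N=3$ the function $rU(r)$ is positive and concave, hence increasing. Thus $r|U'|\le U$ and $|Y_l|\le CU$.

\medskip
Sections \ref{sec:low} and \ref{sec:high} use the dual variable $f=\psi_q(u)\in L^{q_*}$. Put
\[
J(f):=\frac2N\Big(\frac{\|f\|_{q_*}}{\|Kf\|_{p+1}}\Big)^{N/2},\qquad \mcr(f):=\psi_{1/q}(f)-K\psi_p(Kf).
\]
The functional $J$ is $C^1$ on $L^{q_*}\setminus\{0\}$ and has a positive lower bound. If $f\neq0$ and $\mcr(f)=0$, then $(\psi_{1/q}(f),Kf)$ solves \eqref{sys} and has energy $J(f)$. We call $(f_\nu)$ a \emph{Palais--Smale sequence} if it is bounded in $L^{q_*}$ and $\mcr(f_\nu)\to0$ in $L^{q+1}$. This property is preserved by the rescalings $f^{x,\ep}(y):=\ep^{N/q_*}f(x+\ep y)$.

Every $f\ne0$ has a positive multiple for which $\|f\|_{q_*}^{q_*}=\|Kf\|_{p+1}^{p+1}$. For that multiple, both sides equal $\frac N2J(f)$, and $J'(f)=\mcr(f)$. Let $H\subset L^{q_*}$ be a subspace defined by conditions of the form $f\circ g=\pm f$ with $g\in O(N)$. If $f\in H$, then $\psi_q(\mcr(f))\in H$, so restricting $J'(f)$ to $H$ does not change its norm. Consequently, a sequence in $H$ with
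\begin{equation}\label{PS}
J(f_\nu)\to b,\qquad\|f_\nu\|_{q_*}\,\|(J|_H)'(f_\nu)\|\to0
\end{equation}
becomes, after this normalization, a Palais--Smale sequence with $\|f_\nu\|_{q_*}^{q_*}\to Nb/2$. Ekeland's principle on the unit sphere of $H$ provides such a sequence with $b=\inf_{H\setminus\{0\}}J$.

The next lemma is standard. We prove it in Appendix \ref{app}.

\begin{lemma}\label{cc}
Let $(f_\nu)$ be a Palais--Smale sequence. The following hold along a subsequence.
\begin{itemize}
\item[(a)] If $f_\nu\not\to0$, there are $x_\nu,\ep_\nu$ such that $f_\nu^{x_\nu,\ep_\nu}$ has a nonzero weak limit.
\item[(b)] If $f_\nu\rightharpoonup f$, then $\mcr(f)=0$, $(f_\nu-f)$ is a Palais--Smale sequence, and the positive parts satisfy $(f_\nu)_+^{q_*}-(f_\nu-f)_+^{q_*}\to f_+^{q_*}$ in $L^1$.
\end{itemize}
\end{lemma}

\section{The energy estimates for $N=3$ and $p\in[3,5)$}\label{sec:en}
In Sections \ref{sec:en}--\ref{sec:ex} we take $N=3$ and $3\le p<5$. Then
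\[
q>5,\qquad\beta+\ga=1,\qquad\ga<\tfrac12<\beta\le\ga p,\qquad\ga(p+1)=p-2.
\]
Let $\ell\equiv1$ if $p>3$, and $\ell(r):=\log(e+r)$ if $p=3$. Note that $\ell(rs)\le2\ell(r)\ell(s)$. By Lemma \ref{HV},
\begin{equation}\label{pw}
V_{x,\ep}(y)\simeq\frac{\ep^\ga}d,\qquad U_{x,\ep}(y)\simeq\frac{\ep^\beta\ell(d/\ep)}d,\qquad\text{where }d=\ep+|y-x|.
\end{equation}

Let $\Hy:=\R^3\times(0,\infty)$. A \emph{configuration} is a point $\xi=(x_j,\ep_j)_{j=1}^n\in\Hy^n$ together with signs $s_j=\pm1$. The number $n$ is arbitrary. We write $U_j:=U_{x_j,\ep_j}$, $V_j:=V_{x_j,\ep_j}$ and
\[
V_\pm:=\sum_{s_j=\pm1}V_j,\quad V_*:=V_+-V_-,\quad\bar V:=V_++V_-,\quad\hat V:=\max_jV_j,\quad\check V:=\bar V-\hat V,
\]
with the same notation for $U$. The approximate solution is $(U_*,V_*)$. Fix measurable partitions $(\Omega_j)$ and $(\Omega_j')$ of $\R^3$ such that $\hat V=V_j$ on $\Omega_j$ and $\hat U=U_j$ on $\Omega'_j$.

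The \emph{total interaction} of $\xi$ is $Q:=Q_V+Q_U$, where
\begin{equation}\label{Q}
Q_V:=\int\Big(\bar V^{p+1}-\sum_jV_j^{p+1}\Big),\qquad Q_U:=\int\Big(\bar U^{q+1}-\sum_jU_j^{q+1}\Big).
\end{equation}
It decreases when a bubble is removed. We also set
\[
P_{ij}:=\int V_i^pV_j=\int U_iU_j^q,\qquad P:=\sum_{i\ne j}P_{ij},\qquad P_\times:=\sum_{s_i\ne s_j}P_{ij}.
\]
Since $\hat V^{p+1}\le\sum V_j^{p+1}\le\hat V\bar V^p$ and $\sum V_j^p\le\bar V^p$, and likewise for $U$, we have
\begin{equation}\label{Qb}
Q_V\simeq\int\bar V^p\check V,\qquad Q_U\simeq\int\bar U^q\check U,\qquad P\le Q_V.
\end{equation}

We say that a configuration has \emph{type} $(k,m)$, where $m\ge1$ and $n=k+m$, if it consists of
\begin{itemize}
\item[-] $k$ positive bubbles of a common scale $\ep$, centered at $(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0)$ for $j\le k$;
\item[-] $m$ negative bubbles of arbitrary scales, centered anywhere on the vertical axis.
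\end{itemize}
With $\be:=(1,0,0)$, we measure the charges of the two groups by
\[
\si_+:=k\ep^\ga,\qquad\tau_+:=k\ep^\beta\ell(1/\ep),\qquad\si_-:=V_-(\be),\qquad\tau_-:=U_-(\be).
\]

This section proves two estimates. The first is an upper bound that is uniform in $m$.

\begin{proposition}\label{upper}
There are $\delta_1,c_1,C_1>0$, depending only on $p$, with the following property. Let $\kappa\ge1$ and let $k$ be large in terms of $\kappa$. Every configuration of type $(k,m)$ with $Q\le\delta_1$ and $\tau_-\le\kappa\tau_+$ satisfies
\begin{gather}
k\ep\le1,\qquad\max_{j>k}V_j(\be)\le C_1\kappa k^{2\ga-1}\si_+,\label{u1}\\
Q\ge c_1\big[\tau_+\si_+\log k+\tau_-\si_-+(\si_++\si_-)^{p+1}\big],\label{u2}\\
I(U_*,V_*)-nA\le C_1\tau_+\si_--c_1Q.\label{u3}
\end{gather}
\end{proposition}

The second shows that the energy can nevertheless exceed $nA$.

\begin{proposition}\label{lower}
For every large $k$ there are $m$ and a family of configurations of type $(k,m)$, indexed by small $\ep$, with $\tau_-\le\tau_+$ and
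\[
Q=O\big(\ep\ell(1/\ep)\big),\qquad\liminf_{\ep\to0}\frac{I(U_*,V_*)-nA}{\ep\ell(1/\ep)}>0.
\]
\end{proposition}

We begin with two lemmas on general configurations. To work \emph{in the frame of the $j$-th bubble} means to translate and dilate so that $(x_j,\ep_j)=(0,1)$.

\begin{lemma}\label{local}
Consider a sequence of configurations with $Q\to0$, and choose an index $j$ in each. In the frame of the $j$-th bubble, the functions $\bar U-U$, $\bar V-V$, $1_{\R^3\setminus\Omega_j}$ and $1_{\R^3\setminus\Omega_j'}$ tend to zero in $L^1_\loc$.
\end{lemma}
\begin{proof}
Both $\int U^q(\bar U-U)$ and $\int V^p(\bar V-V)$ are at most $P\le Q$. Moreover, $\bar V-V\ge V$ outside $\Omega_j$, and $\bar U-U\ge U$ outside $\Omega_j'$.
\end{proof}

Define $W:=V_*-s_jV_j$ on $\Omega_j$ and $W':=U_*-s_jU_j$ on $\Omega_j'$, and put
\[
R:=\int\hat V^p\check V+\int|W|^{p+1}+\int|W'|^{q+1}.
\]

\begin{lemma}\label{general}
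Uniformly in $n$, as $Q\to0$,
\begin{gather}
I(U_*,V_*)-nA\le CP_\times-cR+o(Q),\label{g1}\\
Q\le C\Big(R+\int\min\{V_+,V_-\}^{p+1}+\int\min\{U_+,U_-\}^{q+1}\Big).\label{g2}
\end{gather}
\end{lemma}
\begin{proof}
Let $D_V:=\int(|V_*|^{p+1}-\sum V_j^{p+1})$ and $D_U:=\int(|U_*|^{q+1}-\sum U_j^{q+1})$. Then
\begin{equation}\label{id}
I(U_*,V_*)-nA=P-2P_\times-\frac{D_V}{p+1}-\frac{D_U}{q+1}.
\end{equation}
We use the inequality $|a+b|^{r+1}\ge|a|^{r+1}+(r+1)\psi_r(a)b+c|b|^{r+1}$, valid for $r\ge1$, with $a$ the largest bubble. On $\Omega_i$ we have $\sum_{j\ne i}V_j^{p+1}\le\hat V^p\check V$, so
\[
D_V\ge p\int\hat V^p\check V-2(p+1)P_\times+c\int|W|^{p+1}.
\]
For $D_U$ we keep the exact leading term. Lemmas \ref{local} and \ref{pot} give $K(U_i^q1_{\R^3\setminus\Omega_i'})\le o(1)V_i$, uniformly in $i$. Hence
\[
P':=\sum_{i\ne j}\int_{\R^3\setminus\Omega_i'}U_i^qU_j=\sum_{i\ne j}\int K\big(U_i^q1_{\R^3\setminus\Omega_i'}\big)V_j^p=o(P).
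\]
Since $U_i\le\sum_{j\ne i}U_j$ outside $\Omega_i'$, we get
\[
D_U\ge(q+1)(P-2P_\times)-(q+2)P'+c\int|W'|^{q+1}.
\]
Inserting both bounds in \eqref{id} yields \eqref{g1}.

By \eqref{Qb} and $\int\hat U^q\check U\le P\le Q_V$, we have $Q\le C\int(\hat V^p\check V+\check V^{p+1}+\check U^{q+1})$. Now \eqref{g2} follows from $\check V\le|W|+2\min\{V_+,V_-\}$ and its analogue for $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
The constants below do not depend on $\kappa$. The symbol $o(1)$ refers to $k\to\infty$ with $\kappa$ fixed, and is uniform in $m$ and in the configuration.

\medskip\noindent\textbf{Step 1. Pointwise bounds.}
If $k\ep>1$, two neighbouring ring bubbles are at distance at most $2\pi\ep$, and then $Q\ge c$. So $k\ep\le1$ if $\delta_1$ is small. In particular,
\begin{equation}\label{ts}
\tau_+=\ep^{\beta-\ga}\ell(1/\ep)\,\si_+=o(\si_+).
\end{equation}
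Let $\Gamma$ be the horizontal unit circle and $\mct:=\{\dist(y,\Gamma)\le\frac12\}$. For $j>k$ put $\rho_j:=1+|x_j|+\ep_j$. By \eqref{pw}, $V_j\simeq\ep_j^\ga/\rho_j$ and $U_j\simeq\ep_j^\beta\ell(\rho_j/\ep_j)/\rho_j$ in $\mct$. Therefore
\begin{equation}\label{tube}
V_-\simeq\si_-,\quad U_-\simeq\tau_-\quad\text{in }\mct;\qquad
V_+\le\frac{C\si_+}{1+|y|},\quad U_+\le\frac{C\tau_+\ell(|y|)}{1+|y|}\quad\text{outside }\mct.
\end{equation}

Fix $j>k$ and let $\lambda:=\ep_j/\ep$. From $U_j(\be)\le\kappa\tau_+$ and $\ell(1/\ep)\le2\ell(\lambda)\ell(\rho_j/\ep_j)$ we obtain $\lambda^\beta\le C\kappa k\rho_j\ell(\lambda)$. As $\beta>\frac12$, this gives $\lambda^{1/2}\le C\kappa k\rho_j$ when $\lambda\ge1$, and the same bound is trivial when $\lambda<1$. Since $2\ga<1$,
\[
V_j(\be)\le C\ep^\ga\lambda^\ga/\rho_j\le C\kappa k^{2\ga}\ep^\ga.
\]
This proves \eqref{u1}.

\medskip\noindent\textbf{Step 2. The two groups cannot cancel each other.}
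For $d\le\frac14$ let $S_d:=\{d\le\dist(y,\Gamma)\le2d\}\subset\mct$. When $k$ is large in terms of $d$, we have on $S_d$
\[
V_+(y)\simeq\frac{\si_+}k\sum_{j\le k}\frac1{|y-x_j|}\simeq\si_+\log\frac1d,
\]
with constants independent of $d$. Choose $\Lambda\ge1$ such that $\Lambda^{-1}\si_-\le V_-\le\Lambda\si_-$ in $\mct$ and $V_+\le\Lambda\si_+$ on $S_{1/4}$. Then fix $d$ such that $V_+\ge4\Lambda^3\si_+$ on $S_d$.

If $\si_-\ge2\Lambda^2\si_+$, then $|V_*|\ge\si_-/(2\Lambda)$ on $S_{1/4}$. Otherwise $V_*\ge2\Lambda^3\si_+$ on $S_d$. On both sets $\hat V=o(\si_+)$, by \eqref{pw} and \eqref{u1}. Since $|W|\ge|V_*|-\hat V$ and $|W|\le\check V$, we find in either case
\begin{equation}\label{nc}
(\si_++\si_-)^{p+1}\le C\int|W|^{p+1}\le C\min\{R,Q\}.
\end{equation}

\medskip\noindent\textbf{Step 3. Bubbles of equal sign.}
Let $i,j\le k$ and $d_{ij}:=|x_i-x_j|\ge k^{-1/2}$. Then $d_{ij}/\ep\ge\ep^{-1/2}$, so
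\[
P_{ij}\ge\frac{c\,\ep^\ga}{d_{ij}}\int_{B_{d_{ij}}(x_i)}V_i^p\ge\frac{c\,\ep^{\ga+\beta}\ell(1/\ep)}{d_{ij}}.
\]
Summing over these pairs gives
\begin{equation}\label{ring}
Q\ge c\,\tau_+\si_+\log k.
\end{equation}
Now let $i,j>k$. By \eqref{pw}, $V_j(y)\ge cV_j(\be)/(1+|y|)$. Since $V_i$ is comparable to a constant on $B_{1/2}(\be)$,
\begin{equation}\label{Ue}
\int\frac{V_i^p}{1+|y|}\simeq\int\frac{V_i^p}{4\pi|y-\be|}=U_i(\be).
\end{equation}
Thus $P_{ij}\ge cU_i(\be)V_j(\be)$. Summing over $i\ne j$ and using \eqref{u1}, we obtain
\[
Q\ge c\,\tau_-\big(\si_--\max_{j>k}V_j(\be)\big)\ge c\,\tau_-\si_--o(\tau_+\si_+).
\]
Together with \eqref{nc} and \eqref{ring}, this proves \eqref{u2}.

\medskip\noindent\textbf{Step 4. Bubbles of opposite sign.}
We have
\[
P_\times=\sum_{i\le k}\int U_-U_i^q+\sum_{i\le k}\int V_i^pV_-.
\]
The function $U_-$ is superharmonic and equals $\tau_-$ on $\Gamma$, while $U_i^q$ is radial about $x_i$. So the first sum is at most $C\tau_-\si_+\le C\kappa\tau_+\si_+$, which is $o(Q)$ by \eqref{ring}.

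In the second sum, the region $\mct$ contributes at most $C\tau_+\si_-$. Outside $\mct$ we use
\[
\sum_{i\le k}V_i^p\le\frac{Ck\ep^{\ga p}}{(1+|y|)^p},\qquad V_-\le\check V+\Big(\sum_{j>k}V_j^p\Big)^{1/p}.
\]
Since $(1+|y|)^{-p-1}$ is integrable, H\"older's inequality and \eqref{Ue} bound the contribution of this region by
\[
Ck\ep^{\ga p}\big(Q^{1/(p+1)}+\tau_-^{1/p}\big).
\]
By \eqref{nc}, $k\ep^{\ga p}=k^{1-p}\si_+^p=o(Q^{p/(p+1)})$. Also $k\ep^{\ga p}\le\min\{\tau_+,\si_+^p\}\le\tau_+^{1-1/p}\si_+$, so that $k\ep^{\ga p}\tau_-^{1/p}\le\kappa\tau_+\si_+=o(Q)$. Hence
\begin{equation}\label{cross}
P_\times\le C\tau_+\si_-+o(Q).
\end{equation}

\medskip\noindent\textbf{Step 5. Conclusion.}
By \eqref{tube}, the two integrals in \eqref{g2} are at most $C(\si_++\si_-)^{p+1}$ and $C(\kappa\tau_+)^{q+1}$. The first bound is at most $CR$ by \eqref{nc}. The second is $o(\tau_+\si_+)=o(Q)$ by \eqref{ts} and $\si_+\le C$. Therefore $Q\le CR$ for large $k$. Now \eqref{u3} follows from \eqref{g1} and \eqref{cross}, provided $\delta_1$ is small.
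\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
First fix $n$ distinct centers, take scales $\ep_j=\lambda_j\ep$ with $\lambda_j$ fixed, and let $\ep\to0$. Until \eqref{exp}, the constants may depend on these data. By Lemma \ref{HV}, for $i\ne j$,
\[
P_{ij}=(1+o(1))\,U_i(x_j)\int U_j^q=(c_0+o(1))\frac{\lambda_i^\beta\lambda_j^\ga}{|x_i-x_j|}\,\ep\ell(1/\ep),
\]
where $c_0>0$ depends only on $p$. In the first equality, the upper bound comes from superharmonicity and the lower bound from integrating near $x_j$. By \eqref{pw},
\[
\int\check V^{p+1}=O(\ep^{p-2})=o\big(\ep\ell(1/\ep)\big),\qquad\int\check U^{q+1}=O\big((\ep^\beta\ell(1/\ep))^{q+1}\big)=o(\ep).
\]
The first of these estimates is where $p\ge3$ is essential. By \eqref{Qb}, $Q=O(\ep\ell(1/\ep))$.

Expanding around the largest bubble and using H\"older's inequality, we get
\[
|D_V-(p+1)(P-2P_\times)|\le C\int\hat V^{p-1}\check V^2\le CP^{1-\frac1p}\Big(\int\check V^{p+1}\Big)^{\frac1p}=o\big(\ep\ell(1/\ep)\big).
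\]
The same holds for $D_U$ with $q$ in place of $p$. So \eqref{id} gives
\begin{equation}\label{exp}
\lim_{\ep\to0}\frac{I(U_*,V_*)-nA}{c_0\,\ep\ell(1/\ep)}=-\sum_{i\ne j}s_is_j\frac{\lambda_i^\beta\lambda_j^\ga}{|x_i-x_j|}.
\end{equation}

Now put the $m$ negative bubbles at $(0,0,j/m)$, $1\le j\le m$, with the common scale $\lambda\ep$, where $\lambda:=(k^2/m)^{1/\ga}$. The right-hand side of \eqref{exp} is at least
\[
\tfrac12km\lambda^\ga-Ck^2\log k-C\lambda m^2\log m=\tfrac12k^3-Ck^2\log k-Ck^{2/\ga}m^{2-1/\ga}\log m,
\]
with an absolute constant $C$. Since $\ga<\frac12$, this is positive if $k$ is large and then $m$ is large in terms of $k$. Finally, $\limsup_{\ep\to0}\tau_-/\tau_+\le Cm\lambda^\beta/k$, which tends to zero as $m\to\infty$ because $\beta>\ga$.
\end{proof}

\section{The invertibility of the linear operator}\label{sec:lin}
In this section and the next, $\xi$ is any configuration with $Q\le1$. No constant depends on $n$.

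For a positive function $w\in L^r$ define
\begin{equation}\label{norm}
\|\phi\|_{w,r}:=\inf\big\{\lambda>0:\ |\phi|\le\lambda(w+h)\text{ for some }h\ge0\text{ with }\|h\|_r\le1\big\}.
\end{equation}
This norm is equivalent to that of $L^r$, with constants depending on $w$. We equip $\mathbf X:=L^{q+1}\times L^{p+1}\times\R^{4n}$ with
\[
\|(\phi,\chi,a)\|_*:=\|\phi\|_{\bar U,q+1}+\|\chi\|_{\bar V,p+1}+\max_{j,l}|a_{jl}|.
\]

Let $T_l$, $0\le l\le3$, be $Y_l$ times a fixed smooth radial cut-off function, normalized so that $\int T_lY_{l'}=\delta_{ll'}$. The span of the $T_l$ is $O(3)$-invariant. Put $T_{jl}(y):=\ep_j^{\ga-3}T_l((y-x_j)/\ep_j)$, so that $|T_{jl}|\le CU_j^q$. Define $\mcg:\mathbf X\to\mathbf X$ by
\[
\mcg(u,v,a):=\Big(u-K\psi_p(v),\ \ v-K\Big[\psi_q(u)+\sum_{j,l}a_{jl}T_{jl}\Big],\ \ \Big(\int T_{jl}(u-U_*)\Big)_{j,l}\Big),
\]
and let $L:=\mcg'(U_*,V_*,0)$.

\begin{proposition}\label{inv}
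If $Q$ is smaller than a constant depending only on $p$, then $L$ is invertible and $\|L^{-1}\|\le C$.
\end{proposition}

We first estimate the errors
\[
E_1:=\sum_js_jV_j^p-\psi_p(V_*),\qquad E_2:=\sum_js_jU_j^q-\psi_q(U_*),
\]
and the action of $K$.

\begin{lemma}\label{map}
The following statements hold, and so do those obtained by exchanging $(V,p,E_1)$ with $(U,q,E_2)$.
\begin{itemize}
\item[(a)] $\int|E_1|\bar V\le CQ$ and $\|E_1\|_{p_*}\le CQ^{3/4}$.
\item[(b)] $\|Kg\|_{\bar U,q+1}\le C\|g\|_{p_*}$. If $|g|\le(\bar V+h)^p$ and $\|h\|_{p+1}\le M$, then $\|Kg\|_{\bar U,q+1}\le C(M)$.
\item[(c)] $\int U_j^q|\phi|\le C\|\phi\|_{\bar U,q+1}$ for every $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Comparison with the largest bubble gives $|E_1|\le C\bar V^{p-1}\check V$. Hence $|E_1|\bar V+|E_1|^{p_*}\le C\bar V^p\check V$, and (a) follows from \eqref{Qb} and $1/p_*\ge\frac34$.

The first claim in (b) is the Hardy--Littlewood--Sobolev inequality. For the second, apply (a) with all signs positive. It shows that $(\bar V+h)^p\le C\sum V_j^p+g_1$ with $\|g_1\|_{p_*}\le C(M)$. It remains to note that $K\sum V_j^p=\bar U$.

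Part (c) follows from $\int U_j^q\bar U\le\int U^{q+1}+P$ and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
The operator $L$ is a compact perturbation of the identity, as one sees by approximating $|V_*|^{p-1}$ and $|U_*|^{q-1}$ by compactly supported functions. So it is enough to prove an a priori estimate.

If the estimate fails, there is a sequence of configurations with $Q\to0$, and there are $(\phi,\chi,a)$ with $\|(\phi,\chi,a)\|_*=1$ and $\|L(\phi,\chi,a)\|_*\to0$. By \eqref{norm} and \eqref{Qb},
\[
|\chi|\le2\hat V+h,\qquad|\phi|\le2\hat U+h',\qquad\|h\|_{p+1}+\|h'\|_{q+1}\le C.
\]
For every $t>0$,
\[
\big||V_*|^{p-1}-\hat V^{p-1}\big|\,|\chi|\le C\check V(\bar V+h)^{p-1}\le t(\bar V+h)^p+C(t)\check V^p,
\]
and $\|\check V\|_{p+1}\to0$. The same applies to $U$. Lemma \ref{map}(b) therefore gives
\begin{align}
\phi&=\sum_iK\big(pV_i^{p-1}\chi1_{\Omega_i}\big)+o(1),\label{l1}\\
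\chi&=\sum_iK\Big(qU_i^{q-1}\phi1_{\Omega_i'}+\sum_la_{il}T_{il}\Big)+o(1),\label{l2}
\end{align}
with errors measured in $\|\cdot\|_{\bar U,q+1}$ and $\|\cdot\|_{\bar V,p+1}$, respectively.

\medskip\noindent\textbf{Step 1. Convergence near each bubble.}
Choose any index $j$ in each configuration and work in its frame. By Lemma \ref{local}, the errors in \eqref{l1}--\eqref{l2} tend to zero in $L^1_\loc$. By Young's inequality, the terms with $i\ne j$ in \eqref{l1} add up to at most $C(t)(\bar U-U)+tK(h^p)$ in absolute value, for every $t>0$. So their sum tends to zero in $L^1_\loc$. The same holds in \eqref{l2}.

Along a subsequence, $\phi1_{\Omega_j'}\rightharpoonup\phi_\infty$ in $L^{q+1}$, $\chi1_{\Omega_j}\rightharpoonup\chi_\infty$ in $L^{p+1}$, and $a_{jl}\to a_l$. By the local compactness of $K$, the functions $\phi$ and $\chi$ converge in $L^1_\loc$. Their limits are $\phi_\infty$ and $\chi_\infty$, because
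\[
|\phi|1_{\R^3\setminus\Omega_j'}\le2(\bar U-U)+h'1_{\R^3\setminus\Omega_j'}\to0\quad\text{in }L^1_\loc,
\]
and likewise for $\chi$. We arrive at
\[
\phi_\infty=K(pV^{p-1}\chi_\infty),\qquad\chi_\infty=K\Big(qU^{q-1}\phi_\infty+\sum_la_lT_l\Big),\qquad\int T_l\phi_\infty=0.
\]
Testing the corresponding differential equations with $Z_l$ and $Y_l$ and adding, we find $a_l=0$. Then Lemma \ref{FKP} gives $\phi_\infty=\chi_\infty=0$.

The choice of $j$ was arbitrary. Hence $\max|a_{jl}|\to0$, and $\phi\to0$ in $L^1_\loc$ in the frame of the $j$-th bubble, uniformly in $j$.

\medskip\noindent\textbf{Step 2. Convergence in norm.}
Fix $M\ge1$ and let $\eta_i:=\min\{|\phi|/U_i,\,M+2\}$. Separating the cases $h'\le MU_i$ and $h'>MU_i$, we see that
\[
U_i^{q-1}|\phi|\le U_i^q\eta_i+3M^{1-q}(h')^q\quad\text{on }\Omega_i'.
\]
By Step 1 and Lemma \ref{pot}, $K(U_i^q\eta_i)\le o(1)V_i$ uniformly in $i$. Thus \eqref{l2} gives $\limsup\|\chi\|_{\bar V,p+1}\le CM^{1-q}$. Since $M$ is arbitrary, $\chi\to0$ in norm. By \eqref{l1} and Lemma \ref{map}(b), also $\phi\to0$ in norm. This contradicts the normalization.
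\end{proof}

\section{Ljapunov--Schmidt reduction}\label{sec:red}
Give $\Hy$ the hyperbolic metric $(|dx|^2+d\ep^2)/\ep^2$. Similarities of $\R^3$ then act by isometries. An orthonormal frame of $\Hy^n$ is formed by the fields $D_{j0}:=\ep_j\,\partial/\partial\ep_j$ and $D_{jl}:=\ep_j\,\partial/\partial(x_j)_l$ for $l=1,2,3$.

\begin{proposition}\label{red}
There is $\delta_0>0$, depending only on $p$, with the following property. For every $n$ and every choice of signs, there is a $C^1$ map $\xi\mapsto(u,v,a)\in\mathbf X$ on the open set $\{Q<\delta_0\}\subset\Hy^n$ such that $\mcg(u,v,a)=0$ and
\begin{equation}\label{close}
\|(u-U_*,v-V_*,a)\|_*\le CQ^{3/4}.
\end{equation}
The function $F(\xi):=I(u,v)$ is $C^1$. It is invariant under similarities of $\R^3$ and under permutations of bubbles of equal sign, and
\begin{equation}\label{F}
|F(\xi)-I(U_*,V_*)|\le CQ^{3/2},\qquad\max_{j,l}|a_{jl}|\le C\max_{j,l}|D_{jl}F(\xi)|.
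\end{equation}
\end{proposition}
\begin{proof}
Since $p,q\ge2$, Lemma \ref{map}(b) shows that $\mcg'$ is Lipschitz on the unit ball of $\mathbf X$ centered at $(U_*,V_*,0)$, with a constant independent of $\xi$. Combine this with Proposition \ref{inv} and the inverse function theorem. We obtain $r_0>0$, depending only on $p$, such that $\mcg$ is injective and $\|(\mcg')^{-1}\|\le C$ on the concentric ball of radius $r_0$. The image of this ball contains the ball of radius $cr_0$ centered at
\[
\mcg(U_*,V_*,0)=(KE_1,KE_2,0).
\]
By Lemma \ref{map}, this center has norm at most $CQ^{3/4}$. For small $\delta_0$ we may therefore solve
\[
\mcg(u_t,v_t,a_t)=(1-t)(KE_1,KE_2,0),\qquad0\le t\le1,
\]
and the $t$-derivative satisfies $\|(\dot u_t,\dot v_t,\dot a_t)\|_*\le CQ^{3/4}$. The solution at $t=1$ satisfies \eqref{close}. Its $C^1$ dependence on $\xi$ and the invariance of $F$ follow from the implicit function theorem and uniqueness in the ball. By the equations, the dependence on $t$ and $\xi$ is also $C^1$ in $\dot W^{2,p_*}\times\dot W^{2,q_*}$.

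Since $\int T_{jl}\dot u_t=0$, Lemma \ref{map}(a) gives
\[
\Big|\frac d{dt}I(u_t,v_t)\Big|=(1-t)\Big|\int(E_1\dot v_t+E_2\dot u_t)\Big|\le CQ^{3/4}(Q+Q^{3/4}).
\]
This proves the first estimate in \eqref{F}.

For the second, we have $D_{il}F=\sum_{j,l'}a_{jl'}\int T_{jl'}D_{il}u$. Differentiating the constraints gives
\[
\int T_{jl'}D_{il}u=s_i\int T_{jl'}D_{il}U_i-\delta_{ij}\int(D_{il}T_{il'})(u-U_*).
\]
The first integral on the right equals $\delta_{ll'}$ if $i=j$, and is $O(P_{ij})$ otherwise, since $|D_{il}U_i|\le CU_i$. The second is $O(Q^{3/4})$ by $|D_{il}T_{il'}|\le CU_i^q$ and Lemma \ref{map}(c). Hence
\[
D_{il}F=s_ia_{il}+O\big(Q^{3/4}\max_{j,l'}|a_{jl'}|\big),
\]
which completes the proof if $\delta_0$ is small.
\end{proof}

\section{Existence of solutions for $N=3$ and $p\in[3,5)$}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{link}]
Put $\kappa:=\max\{1,4C_1/c_1^2\}$. Fix $\delta<\min\{\delta_0,\delta_1\}$ so small that the error $CQ^{3/2}$ in \eqref{F} is at most $c_1Q/2$ when $Q\le\delta$. Let $k$ be large and take $m$ from Proposition \ref{lower}. Define
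\[
\mcp:=\{\xi\text{ of type }(k,m):\ Q\le\delta,\ \tau_-\le\kappa\tau_+\}.
\]

\medskip\noindent\textbf{Step 1. The reduced energy on $\mcp$.}
By \eqref{u3} and \eqref{F},
\begin{equation}\label{Fup}
F-nA\le C_1\tau_+\si_--\tfrac12c_1Q\quad\text{on }\mcp.
\end{equation}
By \eqref{u2} and \eqref{ts}, we have $\si_\pm\le C$ on $\mcp$, and $\sup_\mcp\tau_+\to0$ as $k\to\infty$. So $b:=\sup_\mcp(F-nA)$ is finite. Proposition \ref{lower} and \eqref{F} show that $b>0$.

Suppose that $\xi\in\mcp$ and $F(\xi)-nA\ge b/2$. Then \eqref{Fup} gives $Q\le2C_1c_1^{-1}\tau_+\si_-$. Using \eqref{u2} and \eqref{Fup} again, we obtain
\begin{equation}\label{int}
Q\le\eta_k,\qquad\tau_-\le\tfrac12\kappa\tau_+,\qquad\si_-\ge c\,\si_+\log k,\qquad\tau_+\ge cb,
\end{equation}
where $\eta_k\to0$ as $k\to\infty$. For large $k$, both inequalities defining $\mcp$ are thus strict at $\xi$.

\medskip\noindent\textbf{Step 2. Almost critical points.}
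The dihedral group generated by the reflections in the vertical symmetry planes of the $k$-gon acts isometrically on $\Hy^n$: it moves all centers and relabels the ring accordingly. It preserves $F$. Hence, at points of its fixed manifold $\mathcal M$, the gradient of $F$ is tangent to $\mathcal M$.

Let $\mcp'\subset\mathcal M$ consist of the images of $\mcp$ under dilations and vertical translations. It is closed in $\Hy^n$, because by \eqref{u1} the radius of the ring is at least the scale of its bubbles. Every point of $\mathcal M$ near a point of $\mcp'$ is such an image of a configuration of type $(k,m)$. By Step 1, the points of $\mcp'$ where $F-nA\ge b/2$ are therefore interior relative to $\mathcal M$.

Ekeland's principle on $\mcp'$ gives a sequence $\xi_\nu$ with $F(\xi_\nu)\to nA+b$ and $|\nabla F(\xi_\nu)|\to0$. By invariance we may take $\xi_\nu\in\mcp$. Let $(u^\nu,v^\nu,a^\nu)$ be given by Proposition \ref{red}. By \eqref{F}, $a^\nu\to0$.

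\medskip\noindent\textbf{Step 3. Passage to the limit.}
Keep $k$ and $m$ fixed. The sequence $(u^\nu,v^\nu)$ is bounded in $L^{q+1}\times L^{p+1}$. By the equations, a subsequence converges weakly and almost everywhere. Its limit $(u_k,v_k)$ solves \eqref{sys}.

By \eqref{u1} and the last inequality in \eqref{int}, we may assume that the scale $\ep$ of the ring has a positive limit. We may also assume that each axial parameter $(x_j,\ep_j)$ either converges in $\Hy$ or leaves every compact set. In the second case $(U_j,V_j)\rightharpoonup0$ and $V_j(\be)\simeq\ep_j^\ga/\rho_j\to0$.

Let $\xi$ be the limit configuration, formed by the ring and the $m_k$ convergent axial bubbles. It satisfies $Q\le\eta_k$. The inequalities defining the norm \eqref{norm} pass to weak limits, so
\begin{equation}\label{fin}
\|u_k-U_*\|_{\bar U,q+1}+\|v_k-V_*\|_{\bar V,p+1}\le C\eta_k^{3/4}.
\end{equation}
Passing to the limit in \eqref{int} and \eqref{u1}, we find
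\[
c\,\si_+\log k\le\si_-\le Cm_kk^{2\ga-1}\si_+.
\]
Hence $m_k\to\infty$.

By \eqref{fin} and Lemma \ref{map}(c), we have $s_j\int U_j^qu_k=\int U^{q+1}+o(1)>0$ for every bubble of $\xi$. Both signs occur, so $u_k$ changes sign, and therefore so does $v_k$. Finally, $\int\bar U^{q+1}$ and $\int|U_*|^{q+1}$ both equal $(k+m_k)\int U^{q+1}+O(Q)$. Thus \eqref{fin} yields
\[
I(u_k,v_k)=\tfrac23\int|u_k|^{q+1}=(1+o(1))(k+m_k)A.\qedhere
\]
\end{proof}

\section{The case $N=3$ and $p\in(2,3)$}\label{sec:low}

\begin{proposition}\label{low}
If $N=3$ and $2<p<3$, system \eqref{sys}--\eqref{cri} has a sign-changing solution.
\end{proposition}

Throughout this section we suppose that it has none. By Lemma \ref{HV}, every nonzero solution is then a bubble or the negative of one. Let
\[
\varrho(y):=(-y_1,-y_2,y_3),\qquad H:=\{f\in L^{q_*}:f\circ\varrho=-f\},\qquad\mce:=\frac J{2A}\ \text{ on }H\setminus\{0\}.
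\]
For $f\in H\setminus\{0\}$, let $\mu_f$ be the image of the probability measure $f_+^{q_*}dy/\int f_+^{q_*}$ under the angle map $y\mapsto(y_1+iy_2)/|y_1+iy_2|\in\Sn^1$.

\begin{lemma}\label{quant}
If $\mce(f_\nu)\to j\in\R$ and $\|f_\nu\|_{q_*}\|\mce'(f_\nu)\|\to0$, then $j$ is a positive integer. Along a subsequence, $\mu_{f_\nu}\rightharpoonup\frac1j\sum_{i=1}^j\delta_{\zeta_i}$ for some $\zeta_i\in\Sn^1$, not necessarily distinct. In particular, $\mce\ge1$.
\end{lemma}
\begin{proof}
We follow Struwe's procedure \cite{St}. Normalize $(f_\nu)$ as after \eqref{PS}, so that $\int(f_\nu)_+^{q_*}\to j\int U^{q+1}$. By Lemma \ref{cc}, some rescaling $f_\nu^{x_\nu,\ep_\nu}$ converges weakly to a nonzero solution of $\mcr(f)=0$. After adjusting the parameters, and replacing $x_\nu$ by $\varrho x_\nu$ if necessary, the limit is $U^q$.

The distance from $x_\nu$ to the axis, divided by $\ep_\nu$, tends to infinity. Otherwise $U^q$ would be odd under a half-turn. Put $h_\nu:=U_{x_\nu,\ep_\nu}^q$, and apply Lemma \ref{cc}(b) first at $x_\nu$ and then at $\varrho x_\nu$. We find that $\tilde f_\nu:=f_\nu-h_\nu+h_\nu\circ\varrho\in H$ is a Palais--Smale sequence, and
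\[
(f_\nu)_+^{q_*}=(\tilde f_\nu)_+^{q_*}+h_\nu^{q_*}+o(1)\quad\text{in }L^1.
\]
Along a subsequence, the angular distribution of $h_\nu^{q_*}$ converges to a point mass of weight $\int U^{q+1}$. Repeat the argument with $\tilde f_\nu$. Each step removes the same mass, so after finitely many steps the remainder tends to zero. The last assertion follows from Ekeland's principle.
\end{proof}

We next construct test functions. The closed curve
\[
x(e^{i\vartheta}):=\big((2+\cos\vartheta)\cos\vartheta,\ (2+\cos\vartheta)\sin\vartheta,\ \sin\vartheta\big)
\]
is disjoint from its image under $\varrho$, and the angle of $x(\zeta)$ is $\zeta$. Let $\mct_r$ be the $r$-neighbourhood of this curve, and fix $\rho>0$ such that $\mct_{3\rho}\cap\varrho\mct_{3\rho}=\emptyset$. Let $\varphi_\ep$ be $U_{0,\ep}^q1_{B_\rho(0)}$ divided by its $L^{q_*}$ norm.

Denote by $\mathcal B_j$ the compact space of probability measures on $\Sn^1$ supported on at most $j$ points, with the weak topology. For $\mu=\sum t_i\delta_{\zeta_i}$ set
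\[
g_\mu:=\Big(\sum_it_i\,\varphi_\ep(\cdot-x(\zeta_i))^{q_*}\Big)^{1/q_*},\qquad\Phi(\mu):=g_\mu-g_\mu\circ\varrho.
\]
Since $g_\mu^{q_*}$ is the integral of a continuous $L^1$-valued function against $\mu$, the map $\Phi:\mathcal B_j\to H\setminus\{0\}$ is continuous. Put $\theta:=(p+1)/q_*>1$.

\begin{lemma}\label{test}
For each $j$ we have $\mce(\Phi(\mu))^{1-\theta}\ge\sum_it_i^\theta-o(1)$ as $\ep\to0$, uniformly in $\mu\in\mathcal B_j$. Moreover, there is $j_0\ge2$ such that $\mce\circ\Phi<j_0$ on $\mathcal B_{j_0}$ for all small $\ep$.
\end{lemma}
\begin{proof}
Let $v:=K\Phi(\mu)$ and $\lambda:=(\|V\|_{p+1}/\|U^q\|_{q_*})^{p+1}$. Since $\|\Phi(\mu)\|_{q_*}^{q_*}=2$ and $\theta-1=\frac23(p+1)$,
\begin{equation}\label{t0}
\lambda\,\mce(\Phi(\mu))^{1-\theta}=\frac12\int|v|^{p+1}\ge\int_{\mct_{3\rho}}|v|^{p+1}.
\end{equation}
Put $w_i:=t_i^{1/q_*}K\varphi_\ep(\cdot-x(\zeta_i))$ and $\si:=\int g_\mu$. Minkowski's inequality gives
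\[
Kg_\mu\ge\Big(\sum_iw_i^{q_*}\Big)^{1/q_*}\ge w:=\Big(\sum_iw_i^{p+1}\Big)^{1/(p+1)},\qquad\si\ge\int\varphi_\ep\ge c\,\ep^\ga.
\]
In $\mct_{2\rho}$ we have $K(g_\mu\circ\varrho)\le C\si$. Therefore
\[
|v|^{p+1}\ge(w-C\si)_+^{p+1}\ge\sum_iw_i^{p+1}-C\si\sum_iw_i^p\quad\text{in }\mct_{2\rho}.
\]
By Lemma \ref{HV}, $V_{0,\ep}\le C\ep^\ga/|y|$, and $K(U_{0,\ep}^q1_{\R^3\setminus B_\rho(0)})\le C\ep^{\ga pq}$ in $B_\rho(0)$. Since $2<p<3$, it follows that
\[
\int_{\mct_{2\rho}}w_i^p\le Ct_i^{p/q_*}\ep^{\ga p},\qquad\int_{\mct_{2\rho}}w_i^{p+1}\ge t_i^\theta\big(\lambda-C\ep^{\ga(p+1)}\big).
\]
Next take $\omega\in C_c^\infty(\mct_{3\rho})$ equal to $1$ on $\mct_{2\rho}$. Then $\si=-\int v\,\Delta\omega$, so
\[
\int_{\mct_{3\rho}\setminus\mct_{2\rho}}|v|^{p+1}\ge c\,\si^{p+1}.
\]
Inserting these estimates in \eqref{t0} and using $\si\ge c\ep^\ga$, we obtain
\begin{equation}\label{t1}
\mce(\Phi(\mu))^{1-\theta}\ge\sum_it_i^\theta+\si\ep^{\ga p}\Big(c-C\sum_it_i^{p/q_*}\Big),
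\end{equation}
with constants independent of the number of atoms. On $\mathcal B_j$ we have $\si\le Cj\ep^\ga$, which gives the first claim.

Since $p>q_*$, there is $t_0>0$ such that the last bracket in \eqref{t1} is positive whenever $\max t_i\le t_0$. Choose $j_0\ge2$ with $j_0^{1-\theta}<t_0^\theta$, and let $\mu\in\mathcal B_{j_0}$. If $\max t_i\le t_0$, the right-hand side of \eqref{t1} exceeds $\sum t_i^\theta\ge j_0^{1-\theta}$. Otherwise it is at least $t_0^\theta-o(1)>j_0^{1-\theta}$.
\end{proof}

We also need the classical identification of $\mathcal B_j$ with a sphere. We use the following facts on Verblunsky coefficients \cite[Chapters 1 and 2]{Si}. Probability measures supported on exactly $l$ points $\zeta_1,\dots,\zeta_l$ correspond bijectively to sequences $(\alpha_0,\dots,\alpha_{l-1})$ with $|\alpha_i|<1$ for $i<l-1$ and $|\alpha_{l-1}|=1$. One has $\overline{\alpha_{l-1}}=(-1)^{l+1}\zeta_1\cdots\zeta_l$. Each $\alpha_i$ is weakly continuous on the set of measures whose support has more than $i$ points. Define
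\[
z_l(\mu):=(-1)^{l+1}\,\overline{\alpha_{l-1}}\prod_{i<l-1}(1-|\alpha_i|^2)^{1/2},
\]
with $z_l(\mu):=0$ if $\mu\in\mathcal B_{l-1}$. Then $(z_1,\dots,z_j)$ is a continuous bijection, hence a homeomorphism, from $\mathcal B_j$ onto $\Sn^{2j-1}\subset\C^j$. It maps $\mathcal B_{j-1}$ onto $\{z_j=0\}$, and
\begin{equation}\label{arg}
z_j/|z_j|=\zeta_1\cdots\zeta_j\quad\text{on }\mathcal B_j\setminus\mathcal B_{j-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{low}]
Newton's identities express $\zeta_1\cdots\zeta_j$ as a polynomial in the power sums $\sum_i\zeta_i^l$, $1\le l\le j$. Let $\Theta_j(f)$ be this polynomial evaluated at the numbers $j\int\zeta^l\,d\mu_f$. The function $\Theta_j$ is unchanged by positive multiples and is Lipschitz on the unit sphere of $H$.

\medskip\noindent\textbf{Step 1. Deformation.}
We claim that for all small $\eta>0$ and $1\le j<j_0$ there is a continuous map
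\[
r_j:\{\mce<j+1\}\to\{\mce<j-\eta\}\cup\{\Theta_j\ne0\}
\]
which fixes every point of $\{\mce\le j-2\eta\}\cup\{\mce\le j+\eta,\ |\Theta_j|\ge\frac34\}$.

We use pseudo-gradient fields whose norm at $f$ is at most $\|f\|_{q_*}$. By Lemma \ref{quant}, such a flow retracts $\{\mce<j+1\}$ onto $\{\mce\le j+\eta\}$. The same lemma gives $d>0$ such that
\[
\|f\|_{q_*}\|\mce'(f)\|\ge d\quad\text{if }|\mce(f)-j|\le d\text{ and }|\Theta_j(f)|\le\tfrac34.
\]
Let $2\eta<d$. Cutting off the field, we obtain a flow that does not increase $\mce$ and is stationary on $\{\mce\le j-2\eta\}\cup\{|\Theta_j|\ge\frac34\}$. It decreases $\mce$ at rate at least $d/2$ on $\{|\mce-j|\le\eta,\ |\Theta_j|\le\frac12\}$.

Run this flow from $\{\mce\le j+\eta\}$ for time $5\eta/d$. If $\eta$ is small, $\Theta_j$ varies by less than $\frac12$ along each trajectory. A trajectory ending in $\{\Theta_j=0\}$ thus stays in $\{|\Theta_j|\le\frac12\}$, and so it ends in $\{\mce<j-\eta\}$. The composition of the two deformations is $r_j$.

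\medskip\noindent\textbf{Step 2. The test functions are not moved.}
On the simplex of $j$ weights, $\sum t_i^\theta$ attains its minimum $j^{1-\theta}$ only at equal weights. Also, the moments of $\mu_{\Phi(\mu)}$ converge to those of $\mu$ as $\ep\to0$, uniformly in $\mu$. By Lemma \ref{test}, we can therefore fix $\eta<\frac14$ and then $\ep$ so that $\mce\circ\Phi<j_0$ on $\mathcal B_{j_0}$, and so that for $j<j_0$ and $\mu\in\mathcal B_j$:
\begin{itemize}
\item[(a)] $\mce(\Phi(\mu))\le j+\eta$;
\item[(b)] if $\mce(\Phi(\mu))\ge j-2\eta$, then $\mu$ has exactly $j$ atoms and $|\Theta_j(\Phi(\mu))-\zeta_1\cdots\zeta_j|<\frac14$.
\end{itemize}
In particular, $r_j\circ\Phi=\Phi$ on $\mathcal B_j$.

\medskip\noindent\textbf{Step 3. A degree computation.}
Define $G_j:\{\mce<j+1\}\to\C^j\setminus\{0\}$ inductively by
\[
G_1:=\Theta_1\circ r_1,\qquad G_j:=\big((j-\eta-\mce)_+\,G_{j-1},\ \Theta_j\big)\circ r_j.
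\]
The first entry is understood to be zero where $\mce\ge j-\eta$. These maps are continuous, and they do not vanish by Step 1 and $\mce\ge1$.

We claim that $G_j\circ\Phi:\mathcal B_j\cong\Sn^{2j-1}\to\C^j\setminus\{0\}$ has degree one. By Step 2 this map has the form $(g,\Theta_j\circ\Phi)$, with $g$ absent if $j=1$. At a zero of $g$ we have $\mce\circ\Phi\ge j-\eta$. There, by (b) and \eqref{arg}, the segment from $\Theta_j\circ\Phi$ to $z_j$ avoids the origin. So $G_j\circ\Phi$ is homotopic to $(g,z_j)$, which proves the claim for $j=1$.

For $j\ge2$, property (a) shows that $g$ is a positive multiple of $G_{j-1}\circ\Phi$ on $\mathcal B_{j-1}=\{z_j=0\}$. Deform $g$ linearly to the homogeneous extension of this restriction in the variables $(z_1,\dots,z_{j-1})$. No zero of the pair appears, and the final map is the join of $g|_{\mathcal B_{j-1}}$ with the identity of $\Sn^1$. Its degree is that of $G_{j-1}\circ\Phi$. The claim follows by induction.

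\medskip\noindent\textbf{Step 4. The contradiction.}
Take $j=j_0-1$. The homotopy $(1-s)\mu+s\delta_1$ contracts $\mathcal B_j$ to a point inside $\mathcal B_{j_0}$. Since $\Phi(\mathcal B_{j_0})$ lies in $\{\mce<j_0\}$, the domain of $G_j$, the map $G_j\circ\Phi$ on $\mathcal B_j$ has degree zero. This contradicts Step 3.
\end{proof}

\section{The case $N\ge4$}\label{sec:high}
Write points of $\R^N$ as $(z_1,z_2,y)\in\C^2\times\R^{N-4}$. For $k\ge1$, let $H_k$ consist of the functions $f\in L^{q_*}$ such that
\[
f(e^{i\vartheta}z_1,e^{i\vartheta}z_2,y)=f(z_1,z_2,y)\ \text{ for all }\vartheta,\qquad f(e^{i\pi/k}z_1,z_2,y)=-f(z_1,z_2,y).
\]
This space is nontrivial, since it contains $\operatorname{Re}\big((z_1\bar z_2)^k\big)$ times a Gaussian.

\begin{proposition}\label{high}
Let $N\ge4$ and assume \eqref{cri}. For every $k$ there is $f_k\in H_k\setminus\{0\}$ with $\mcr(f_k)=0$. For any such choice, $J(f_k)\to+\infty$ as $k\to\infty$.
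\end{proposition}

The existence assertion also follows from the general theorem on equivariant minimizers in \cite{CS}, an auxiliary step of which was corrected in \cite{AMS}. The argument below proves both assertions at once.

\begin{proof}
Let $(g_\nu)$ be a Palais--Smale sequence that does not tend to zero and is invariant under the circle action. By Lemma \ref{cc}(a), some rescaling $g_\nu^{x_\nu,\ep_\nu}$ has a nonzero weak limit. So there is $M$ such that the integrals of $|g_\nu|^{q_*}$ over the balls $B_{M\ep_\nu}(x_\nu)$ are bounded away from zero.

The distance from $x_\nu$ to $\{0\}\times\R^{N-4}$ is $O(\ep_\nu)$. Otherwise the circle action would produce arbitrarily many disjoint copies of these balls, contradicting the boundedness of $(g_\nu)$. We may therefore move $x_\nu$ to $\{0\}\times\R^{N-4}$, which only translates the weak limit. Such a rescaling preserves every $H_k$.

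Apply this to a minimizing sequence for $J$ in $H_k$ that satisfies \eqref{PS}. Its nonzero weak limit $f_k$ lies in $H_k$, and $\mcr(f_k)=0$ by Lemma \ref{cc}(b).

Now suppose that $J(f_k)=\frac2N\|f_k\|_{q_*}^{q_*}$ is bounded along a sequence $k\to\infty$. Then $(f_k)$ is itself a Palais--Smale sequence, bounded away from zero. After rescaling within $H_k$, we have $f_k\rightharpoonup f\ne0$. For $\omega\in C_c(\R^N)$, the second symmetry gives
\[
\int f_k\,\omega=-\int f_k\,\omega(e^{i\pi/k}z_1,z_2,y).
\]
In the limit, $\int f\omega=-\int f\omega$. Hence $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $N\ge4$, take $(u_k,v_k):=(\psi_{1/q}(f_k),Kf_k)$ with $f_k$ from Proposition \ref{high}. Both components change sign by symmetry. For $N=3$, condition \eqref{cri} means $2<p\le5$. The cases $2<p<3$ and $3\le p<5$ are Proposition \ref{low} and Theorem \ref{link}. For $p=q=5$, take $u_k=v_k$ to be Ding's sign-changing solutions of $-\Delta u=u^5$, whose energies are finite and unbounded \cite{Di}.
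\end{proof}

\appendix
\section{Technical lemmas}\label{app}

\begin{lemma}\label{pot}
Let $N=3$ and $3\le p<5$. If $0\le\eta_\nu\le M$ and $\eta_\nu\to0$ locally in measure, then $\sup_{\R^3}K(U^q\eta_\nu)/V\to0$.
\end{lemma}
\begin{proof}
Since $q>5$, the function $(1+|y|)U^q$ belongs to $L^1\cap L^2$. By dominated convergence, $g_\nu:=(1+|y|)U^q\eta_\nu$ tends to zero in both spaces. Using $1+|x|\le|x-y|+1+|y|$, we obtain
\[
(1+|x|)\,K(U^q\eta_\nu)(x)\le\|g_\nu\|_1+Kg_\nu(x)\le C(\|g_\nu\|_1+\|g_\nu\|_2).
\]
The lemma follows because $V\simeq(1+|x|)^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cc}]
(a) We use Hedberg's argument \cite{He}. Let $\mathsf Mf$ be the maximal function of $f$, and put $[f]:=\sup_{t>0}t^{N/(2q_*)}\|e^{t\Delta}f\|_\infty$. Since $N/(2q_*)>1$,
\[
|Kf|\le\int_0^\infty|e^{t\Delta}f|\,dt\le\int_0^\infty\min\big\{\mathsf Mf,\ t^{-\frac N{2q_*}}[f]\big\}\,dt=C(\mathsf Mf)^{\frac{q_*}{p+1}}[f]^{\frac{2q_*}N}.
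\]
For a Palais--Smale sequence, $\|Kf_\nu\|_{p+1}^{p+1}=\|f_\nu\|_{q_*}^{q_*}+o(1)$. By the maximal inequality, $[f_\nu]$ is thus bounded away from zero along a subsequence. Now $\ep^{N/q_*}(e^{\ep^2\Delta}f)(x)$ is the integral of $f^{x,\ep}$ against a fixed Gaussian, which proves (a).

(b) Along a subsequence, $Kf_\nu\to Kf$ almost everywhere. Hence $\psi_p(Kf_\nu)\rightharpoonup\psi_p(Kf)$ in $L^{p_*}$. Since $\mcr(f_\nu)\to0$, a further subsequence satisfies $\psi_{1/q}(f_\nu)\to K\psi_p(Kf)$ almost everywhere. So $f_\nu\to f$ almost everywhere, and $\mcr(f)=0$.

The statement on positive parts is the Brezis--Lieb lemma \cite{BL}. The proof of that lemma also shows the following. If $r>0$ and $g_\nu$ is bounded in $L^{r+1}$ and converges to $g$ almost everywhere, then $\psi_r(g_\nu)-\psi_r(g_\nu-g)\to\psi_r(g)$ in $L^{(r+1)/r}$. Applying this to $f_\nu$ with $r=1/q$ and to $Kf_\nu$ with $r=p$, we get $\mcr(f_\nu-f)=\mcr(f_\nu)-\mcr(f)+o(1)\to0$ in $L^{q+1}$.
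\end{proof}

\end{document}
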